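# Parabolic systems and even-order scalar evolution equations have no true Lax pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has long been believed that no second-order scalar evolution equation has a nonsolvable Lax pair with a genuine spectral parameter. The known classification covers only $\mathfrak{sl}_2$. We prove the statement for all scalar equations of even order and all parabolic systems in one space dimension, with no restriction on the size or jet order of the Lax pair: the parameter can always be removed from its semisimple part. We also prove that there are only finitely many irreducible Lax pairs in each semisimple Lie algebra. A scalar equation of even order $n$ has at most $3n$ irreducible Lax pairs, up to isomorphism, in all simple Lie algebras together.

## 1. Introduction

Consider an evolution system

$$u_t=F(x,t,u_0,\dots,u_n),\qquad u=(u^1,\dots,u^m),\quad u_k=\partial_x^ku,\quad n\ge2. \tag{1}$$

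All functions are analytic on a connected open set and depend on finitely many jet variables. Real data are complexified. We write $D_x,D_t$ for the total derivatives on (1).

Let $\mathfrak g$ be a complex matrix Lie algebra. A *zero-curvature representation* (ZCR), or Lax pair, is a pair of $\mathfrak g$-valued functions with

$$D_tA-D_xB+[A,B]=0. \tag{2}$$

A *gauge transformation* is a function $g$ with values in the connected group of $\mathfrak g$. It acts by $A\mapsto gAg^{-1}+(D_xg)g^{-1}$ and $B\mapsto gBg^{-1}+(D_tg)g^{-1}$. ZCRs and gauge transformations may depend analytically on a parameter $\lambda$. A ZCR is *irreducible* if on no open set is it gauge equivalent to one with values in a proper subalgebra, which is allowed to depend on $\lambda$.

Integrability by inverse scattering ("S-integrability") rests on a ZCR whose semisimple part contains a parameter that no gauge transformation removes. We call this a *true* Lax pair. Excluding one is difficult because neither $\mathfrak g$ nor the jet order of $A,B$ is bounded in advance.

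### Previous results

- Marvan [M2] classified the scalar second-order equations with an irreducible $\mathfrak{sl}_2$-valued ZCR and found that none admits a parameter. He records the "general belief that no second order scalar evolution equation is S-integrable". To my knowledge this is the strongest earlier result on that question.
- Marvan [M3] gave a nonexistence criterion within a given Lie algebra and a given jet order.
- Igonin and Manno [IM1, IM2, IM3] encode the ZCRs of all jet orders in Lie algebras given by generators and relations. They analyse these algebras for particular equations and classes.
- Conservation laws of high order are known to force opposite eigenvalues in the leading matrix of an even-order system [MSY, I]; see also the introduction of [MNW]. This does not decide the existence of Lax pairs. An equation can have a ZCR with a variable spectral parameter and no higher conservation laws [IM2, §6.3].

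### New results

Put $\Lambda=(\Lambda^b_a)=(\partial F^b/\partial u^a_n)$, with row index $b$. Call (1) **nonresonant** if $n$ is even and, at a generic point, the eigenvalues of $\Lambda$ satisfy $\nu_i+\nu_j\ne0$ for all $i,j$, including $i=j$.

Every scalar equation of even order is nonresonant. So is every system that is parabolic in Petrovskii's sense, since its eigenvalues lie in an open half-plane. Examples include the Kuramoto–Sivashinsky, Cahn–Hilliard and complex Ginzburg–Landau equations, and all reaction–diffusion systems with positive diffusivities.

**Theorem 1.** *Let $(A,B)$ be a $\lambda$-dependent ZCR of a nonresonant system. The following hold near every point of a dense open set of jets and parameter values.*

*(a) If $\mathfrak g$ is semisimple and the ZCR is irreducible, a gauge transformation removes $\lambda$.*

*(b) If $\mathfrak g=\mathfrak{gl}_d$, with no irreducibility assumption, a gauge transformation makes $(A,B)$ block upper triangular with diagonal blocks*

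$$\big(A_i+a_i(\lambda)I,\ B_i+b_i(\lambda)I\big).$$

*Here $(A_i,B_i)$ is a ZCR independent of $\lambda$, and $D_ta_i=D_xb_i$ is a scalar conservation law.*

**Theorem 2.** *For each semisimple $\mathfrak g$ there is a constant $C(\mathfrak g,m,n)$ such that every nonresonant system (1) has, at any point, at most $C(\mathfrak g,m,n)$ gauge classes of germs of irreducible $\mathfrak g$-valued ZCRs without parameter.*

Call two ZCRs *isomorphic* if they become gauge equivalent after an isomorphism of their Lie algebras.

**Theorem 3.** *If a scalar equation of even order $n$ has an irreducible ZCR in a semisimple $\mathfrak g$, then $\operatorname{rank}\mathfrak g\le3n$. If it has pairwise nonisomorphic irreducible ZCR germs at one point, in simple algebras $\mathfrak g_1,\dots,\mathfrak g_r$, then $\sum\operatorname{rank}\mathfrak g_i\le3n$.*

Section 8 shows that nonresonance is the exact condition on a constant leading matrix, and that the linear growth in Theorem 3 is optimal.

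### Method

The starting point is an argument of Kahouadji, Kamran and Tenenblat [KKT] on isometric immersions of pseudospherical surfaces. They differentiate the Gauss–Codazzi equations with respect to the highest jet variable and obtain a linear algebraic system for the top derivatives. When that system is nondegenerate, they descend in jet order and conclude that the second fundamental form is *universal*.

We apply this descent to the variation of a ZCR, and continue it **below jet order zero**. The negative orders show that the Lie bracket itself is universal (§3). We then play this bracket against the Killing form (§4). Throughout §§2–7, the system (1) is nonresonant.

## 2. Characteristic elements

Fix a point $p$ of the infinite jet space. Let $K$ be the field of meromorphic germs at $p$. Let $E\supset K$ be the field of germs that also depend on $\lambda$, with $E=K$ if there is no parameter. On $\mathfrak g_E=\mathfrak g\otimes E$, the operators

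$$\nabla_x=D_x-\operatorname{ad}A,\qquad\nabla_t=D_t-\operatorname{ad}B$$

are derivations of the bracket, and they commute by (2). Repeated indices $a,b,c$ are summed.

Let $\Omega$ be the $E$-space with basis the contact forms $\delta u^a_k$, $k\ge0$. The vertical differential $\delta f=\sum_k(\partial f/\partial u^a_k)\,\delta u^a_k$ commutes with $D_x$ and $D_t$, where

$$D_x\delta u^a_k=\delta u^a_{k+1},\qquad D_t\delta u^a_k=D_x^k(\delta F^a).$$

Let $V$ be any $E$-space with a connection $\nabla_x$. Inspecting the terms of highest total index shows that $\nabla_x$ is injective on $V\otimes\Omega$ and on $V\otimes\wedge^2\Omega$. Integration by parts writes each element of $V\otimes\Omega$ uniquely as $v_a\delta u^a+\nabla_x\theta$. In particular,

$$\delta A=\chi_a\delta u^a+\nabla_x\theta \tag{3}$$

defines $\chi_a\in\mathfrak g_E$ and $\theta\in\mathfrak g_E\otimes\Omega$. Both are analytic wherever $A$ is. The $\chi_a$ are the *characteristic elements* of Marvan [M1] and Sakovich [S1]. By uniqueness, a gauge transformation acts by

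$$\chi_a\mapsto g\chi_ag^{-1},\qquad\theta\mapsto g\theta g^{-1}+(\delta g)g^{-1}. \tag{4}$$

Applying $\delta$ to (2) gives $\nabla_t\delta A=\nabla_x\delta B$. Hence

$$\nabla_t(\chi_a\delta u^a)=\nabla_x(\delta B-\nabla_t\theta). \tag{5}$$

Integrating the left side by parts gives the known equation

$$\nabla_t\chi_a+\sum_{i=0}^n(-\nabla_x)^i(F^b_{a,i}\chi_b)=0,\qquad F^b_{a,i}=\partial F^b/\partial u^a_i. \tag{6}$$

Let $L_k$ be the span **over $K$** of the $\nabla_x^j\chi_a$ with $j\le k$. Put $L_k=0$ for $k<0$ and $L=\bigcup L_k$. Since $n$ is even, (6) gives

$$\nabla_t\nabla_x^j\chi_a+\Lambda^b_a\nabla_x^{j+n}\chi_b\in L_{j+n-1}. \tag{7}$$

Thus $\nabla_xL_k\subset L_{k+1}$ and $\nabla_tL_k\subset L_{k+n}$. Call the ZCR *full* if $L$ spans $\mathfrak g_E$ over $E$.

Nonresonance says that the map

$$X\mapsto\Lambda^TX+X\Lambda \tag{8}$$

is invertible on $\operatorname{Mat}_m(K)$. It is then invertible on matrices with entries in any $K$-space. The matrix $\Lambda$ is invertible too.

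## 3. The bracket is universal

Call an expression $\sum_{l\le k}T^{c}_l\nabla_x^l\chi_c$ a *universal element of $L_k$* if its coefficients $T^c_l\in K$ depend only on $F$, and not on $\mathfrak g$ or the ZCR. By (6), $\nabla_x$ and $\nabla_t$ take universal elements to universal elements.

**Proposition 4.** *The bracket $[\nabla_x^i\chi_a,\nabla_x^j\chi_b]$ is a universal element of $L_{i+j+n+1}$. In particular,*

$$[L_i,L_j]\subset L_{i+j+n+1}. \tag{9}$$

*Proof.* Adjoin symbols $\delta u^a_k$ for $k<0$, and consider formal series $\sum_{k\le k_0}v_{a,k}\delta u^a_k$ with $v_{a,k}\in\mathfrak g_E$. The rule $D_x\delta u_k=\delta u_{k+1}$ makes $\nabla_x$ bijective on these series, and makes $D_x$ bijective on scalar series. Put $D_t\delta u^a_k=D_x^k(\delta F^a)$ for all $k\in\mathbb Z$. This series has coefficients in $K$ and leading term $\Lambda^a_c\delta u^c_{k+n}$. The operators $\nabla_x,\nabla_t$ still commute.

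Set

$$\omega=\nabla_x^{-1}\delta A=\theta+\sum_{j\ge0}(-1)^j(\nabla_x^j\chi_b)\,\delta u^b_{-1-j}.$$

From $\nabla_t\delta A=\nabla_x\delta B$ we get $\nabla_t\omega=\delta B$. For $w\in\mathfrak g_E$ we have $\delta\nabla_xw=\nabla_x\delta w-[\delta A,w]$, and likewise for $t$. Therefore the operator $w\mapsto\delta w-[\omega,w]$ commutes with both $\nabla_x$ and $\nabla_t$.

Apply this operator to (6). With $P_a=\delta\chi_a-[\omega,\chi_a]$, we obtain

$$\nabla_tP_a+\sum_{i=0}^n(-\nabla_x)^i(F^b_{a,i}P_b)=-\sum_{i=0}^n(-\nabla_x)^i(\chi_b\,\delta F^b_{a,i}).$$

Write $P_a=\sum_kP^{(k)}_{ac}\delta u^c_k$, and compare the coefficients of $\delta u^c_{k+n}$. Each entry of $\Lambda^TP^{(k)}+P^{(k)}\Lambda$ is then a finite $K$-linear combination, with coefficients depending only on $F$, of:

- entries of $\nabla_tP^{(k+n)}$;
- entries of $\nabla_x^sP^{(k+j)}$ with $j\ge1$ and $0\le s\le j$;
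- elements $\nabla_x^s\chi_b$ with $0\le s\le n-k$.

The last bound holds because $\delta F^b_{a,i}$ involves only $\delta u_0,\dots,\delta u_n$, so that $s+(k+n)\le i+n\le2n$.

We have $P^{(k)}=0$ for large $k$. Invert (8) and descend in $k$. This shows first that $P^{(k)}=0$ for all $k>n$. It then shows that the entries of $P^{(k)}$ are universal elements of $L_{n-k}$ for every $k\le n$.

For negative indices, the formula for $\omega$ gives

$$P^{(-1-j)}_{ab}=(-1)^j[\chi_a,\nabla_x^j\chi_b].$$

This proves the case $i=0$. The general case follows by induction from $[\nabla_xv,w]=\nabla_x[v,w]-[v,\nabla_xw]$. ∎

## 4. The Killing form is algebraic

The next statement is purely algebraic. We will also apply it to fields that are not fields of functions.

**Proposition 5.** *Let $\mathbb C\subset K\subset E$ be fields, with commuting $\mathbb C$-linear derivations $D_x,D_t$ of $E$ that preserve $K$. Let $\mathfrak g$ be simple, with Killing form $\kappa$. Let $A,B,\chi_1,\dots,\chi_m\in\mathfrak g_E$ satisfy (2), (7) and (9), where $n\ge2$ is even, $\Lambda\in\operatorname{Mat}_m(K)$, and (8) is invertible. If $L$ spans $\mathfrak g_E$ over $E$, then every element of $\kappa(L,L)$ is algebraic over $K$.*

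*Proof.* Let $N=\dim\mathfrak g$. Define $m\times m$ matrices

$$G_{ij}=\big(\kappa(\nabla_x^i\chi_a,\nabla_x^j\chi_b)\big)_{a,b}.$$

The infinite block matrix $(G_{ij})$ is symmetric and has rank at most $N$. Let $W_k$ be the $K$-span of the entries of the $G_{ij}$ with $i+j\le k$, and put $W=\bigcup W_k$. Invariance of $\kappa$ and (7) give

$$D_xG_{ij}=G_{i+1,j}+G_{i,j+1}, \tag{10}$$

$$D_tG_{ij}\equiv-\Lambda^TG_{i+n,j}-G_{i,j+n}\Lambda\pmod{W_{i+j+n-1}}. \tag{11}$$

Suppose that some $z\in W$ is transcendental over $K$.

**Step 1. For $k\ge n$,**

$$W_k=\operatorname{span}_K\big(W_{k-1},\ D_xW_{k-1},\ D_tW_{k-n}\big). \tag{12}$$

The right side lies in $W_k$. Modulo the right side, (10) gives $G_{i,k-i}\equiv(-1)^iG_{0k}$. Since $n$ is even, (11) with $(i,j)=(0,k-n)$ gives $\Lambda^TG_{0k}+G_{0k}\Lambda\equiv0$. Hence $G_{0k}\equiv0$, which proves (12).

**Step 2. $W$ lies in a function field of one variable and has unbounded poles.**

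We use the Razmyslov–Zubrilin trace trick from the theory of polynomial identities (see [R]).

Choose an $E$-basis $b_1,\dots,b_N$ of $\mathfrak g_E$ inside $L$. For $\phi_i\in\operatorname{End}_E\mathfrak g_E$, consider the alternating multilinear map

$$f(y_1,\dots,y_N)=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,[\phi_1y_{\sigma1},[\phi_2y_{\sigma2},\dots,[\phi_{N-1}y_{\sigma(N-1)},\phi_Ny_{\sigma N}]\dots]].$$

Since $\mathfrak g$ is perfect, some bracket $[c_1,[c_2,\dots,c_N]\dots]$ is nonzero. The choice $\phi_i(b_j)=\delta_{ij}c_i$ makes $w=f(b_1,\dots,b_N)$ nonzero. By Burnside's theorem, products of operators $\operatorname{ad}y$ with $y\in L$ span $\operatorname{End}_E\mathfrak g_E$. By multilinearity we may therefore take each $\phi_i$ to be such a product and still have $w\ne0$.

Let $I_k$ be the $K$-span of all $f(L_{k_1},\dots,L_{k_N})$ with $\sum k_i\le k$. By (9), $I_k\subset L_{k+c}$ for a constant $c$. Since $f$ is alternating in $N$ variables, every $E$-linear operator $T$ satisfies

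$$(\operatorname{tr}T)\,f(y_1,\dots,y_N)=\sum_if(y_1,\dots,Ty_i,\dots,y_N).$$

Taking $T=\operatorname{ad}y\operatorname{ad}y'$ with $y,y'\in L$ gives

$$W_rI_k\subset I_{k+r+2n+2}. \tag{13}$$

Suppose that $z'\in W$ is algebraically independent of $z$ over $K$. Then the $d^2$ elements $z^iz'^jw$ with $0\le i,j<d$ are linearly independent over $K$. By (13) they lie in $L_{O(d)}$. This contradicts $\dim_KL_k\le m(k+1)$. So $W$ is algebraic over $K(z)$.

The field $Z=K(z,D_xz,D_tz,W_{n-1})$ is therefore finite over $K(z)$. Both derivations map $K(z)$ into $Z$, so they preserve $Z$. By (12), $W\subset Z$.

Choose a place of $Z/K$ at which $z$ has a pole. Write $\deg$ for the pole order there, that is, minus the valuation. Choose $b\in L$ with $\kappa(w,b)\ne0$. By (13), $z^j\kappa(w,b)=\kappa(z^jw,b)\in W$ for all $j$. Hence

$$d_k=\max\{\deg y:y\in W_k\}\longrightarrow\infty.$$

**Step 3. Leading coefficients.**

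Choose $\tau\in Z$ with $\deg\tau=1$. The completion of $Z$ is $K'((\tau^{-1}))$, where $K'/K$ is finite. Each $D\in\{D_x,D_t\}$ extends uniquely from $K$ to $K'$, and acts on expansions termwise:

$$D(c\tau^d)=(Dc)\tau^d+d\,c\tau^d\,\frac{D\tau}{\tau}.$$

Indeed, this derivation agrees with $D$ on $K(\tau)$, and hence on its finite extension $Z$. Put

$$\mu=\max\Big(0,\ \deg\frac{D_x\tau}{\tau},\ \frac1n\deg\frac{D_t\tau}{\tau}\Big)\in\tfrac1n\mathbb Z.$$

Then $D_x$ raises degrees by at most $\mu$, and $D_t$ by at most $n\mu$. By (12), $d_k-\mu k$ is bounded above. Since $d_k\to\infty$, we have $\mu>0$.

Let $\alpha$ be the coefficient of $\tau^\mu$ in $D_x\tau/\tau$, and $\beta$ the coefficient of $\tau^{n\mu}$ in $D_t\tau/\tau$. Coefficients of nonintegral powers are understood to be zero. Then $(\alpha,\beta)\ne(0,0)$. If $\alpha\ne0$, then $\deg D_x^jz=\deg z+j\mu$ for all $j$. If $\beta\ne0$, then $\deg D_t^jz=\deg z+jn\mu$ for all $j$. In either case

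$$e=\limsup_k\,(d_k-\mu k)$$

is finite. The sequence takes values in $\frac1n\mathbb Z$. So for some $k_0$ we have $d_k\le\mu k+e$ for all $k\ge k_0-1$, with equality infinitely often.

For $i+j\ge k_0$, let $M_{ij}\in\operatorname{Mat}_m(K')$ be the coefficient of $\tau^{\mu(i+j)+e}$ in $G_{ij}$. Then $M_{ji}=M_{ij}^T$, and

$$M_{ij}\ne0\ \text{ for some pairs with } i+j \text{ arbitrarily large}. \tag{14}$$

Equations (10) and (11) become

$$\begin{aligned}M_{i+1,j}+M_{i,j+1}&=\alpha\,(\mu(i+j)+e)\,M_{ij},\\ \Lambda^TM_{i+n,j}+M_{i,j+n}\Lambda&=-\beta\,(\mu(i+j)+e)\,M_{ij}.\end{aligned} \tag{15}$$

**Step 4. The contradiction.**

Let $U$ be the row space over $K'$ of the block matrix $(M_{ij})_{i\ge0,\,j\ge k_0}$. Each minor of this matrix is the coefficient of the highest possible power of $\tau$ in the corresponding minor of $(G_{ij})$. Hence $\dim U\le N$.

On sequences $\rho=(\rho_j)_{j\ge k_0}$ of row vectors of length $m$, define

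$$(S\rho)_j=\rho_{j+1},\qquad(H\rho)_j=\rho_{j+n}\Lambda,\qquad(J\rho)_j=j\rho_j.$$

Then $[S,H]=0$, $[S,J]=S$ and $[H,J]=nH$. By (15), the operators

$$X=S-\alpha\mu J,\qquad Y=H+\beta\mu J$$

preserve $U$. Recall that if $[Q,Q']=cQ'$ with $c\ne0$ on a finite-dimensional space in characteristic zero, then $Q'$ is nilpotent.

If $\alpha=0$, then $S=X$ preserves $U$ and $[Y,S]=-\beta\mu S$. So $S$ is nilpotent on $U$.

If $\alpha\ne0$, then

$$[X,[X,Y]]-\alpha\mu[X,Y]=\alpha^2\mu^2n(n-1)H.$$

So $H$ preserves $U$. Since $[X,H]=\alpha\mu nH$, it is nilpotent on $U$.

Since $\Lambda$ is invertible, both cases give $M_{ij}=0$ for all $j\ge k_0+nN$. By symmetry, $M_{ij}=0$ also for all $i\ge k_0+nN$. This contradicts (14). ∎

## 5. Two lemmas on gauge equivalence

By (4), the form $\Gamma=A\,dx+B\,dt+\theta$ transforms as a connection form. It is defined on a finite jet space, with $\lambda$ as a parameter. The first lemma is a version of the Ambrose–Singer holonomy reduction.

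**Lemma 6.** *Near a generic point, a gauge transformation makes $A,B$ take values in a subalgebra $\mathfrak h_\lambda\subset\mathfrak g$ that depends only on $\lambda$, analytically, and is spanned at each point by the $\nabla_x^j\chi_a$. In particular, a ZCR is irreducible if and only if it is full.*

*Proof.* By (9), $\mathfrak h=EL$ is a subalgebra. Near a generic point it is a subbundle over a finite jet space. The covariant differential of $\Gamma$ is $dx\,\nabla_x+dt\,\nabla_t+\delta'$, where $\delta'=\delta-\operatorname{ad}\theta$.

The form $\delta'\chi_a$ is the part of $P_a$ with nonnegative indices, so it is $\mathfrak h$-valued. Moreover,

$$\delta'\nabla_xw=\nabla_x\delta'w-[\chi_b,w]\,\delta u^b.$$

Thus $\delta'\mathfrak h\subset\mathfrak h\otimes\Omega$. Since $\nabla_x$ and $\nabla_t$ also preserve $\mathfrak h$, this subbundle is parallel.

By (2) and (3), the curvature $R=d\Gamma-\frac12[\Gamma,\Gamma]$ equals

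$$R=-dx\wedge\chi_a\delta u^a-dt\wedge(\delta B-\nabla_t\theta)+\Theta,\qquad\Theta=\delta\theta-\tfrac12[\theta,\theta].$$

Applying $\delta$ to (3) gives $\nabla_x\Theta=-\delta'\chi_a\wedge\delta u^a$. This and (5) show that $\nabla_x\Theta$ and $\nabla_x(\delta B-\nabla_t\theta)$ are $\mathfrak h$-valued. But $\nabla_x$ is injective on one-forms and two-forms with values in $\mathfrak g_E/\mathfrak h$. So $R$ is $\mathfrak h$-valued.

Pass to the radial gauge on a small ball, so that $\iota_\xi\Gamma=0$ for the radial vector field $\xi$. Parallel transport along rays is now trivial, so $\mathfrak h$ is a constant subalgebra $\mathfrak h_\lambda$. Integrating $\mathcal L_\xi\Gamma=\iota_\xi R$ along rays shows that $\Gamma$ is $\mathfrak h_\lambda$-valued. Hence so are $A=\Gamma(D_x)$ and $B=\Gamma(D_t)$.

Thus an irreducible ZCR is full. Conversely, if $A$ lies in a proper subalgebra in some gauge, then so do all $\nabla_x^j\chi_a$, and the ZCR is not full by (4). ∎

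Now let $\mathfrak g$ be simple of dimension $N$, and let the ZCR be full. The spaces $EL_k$ increase strictly until they equal $\mathfrak g_E$. So we can choose a basis $b_1,\dots,b_N$ among the $\nabla_x^j\chi_a$ with $j<N$. Call the list of chosen pairs $(j,a)$ the *pattern*. There are finitely many possible patterns. Define the *invariant vector*

$$\mathbf v=\big(\kappa(b_i,b_j),\ \kappa([b_i,b_j],b_k),\ \kappa(\nabla_xb_i,b_j),\ \kappa(\nabla_tb_i,b_j)\big)_{i,j,k}.$$

By (7) and (9), its entries lie in $\kappa(L,L)$.

**Lemma 7.** *Consider two full $\mathfrak g$-valued ZCR germs at $p$, without parameter.*

*(a) If they have the same pattern and invariant vector, then $\Phi:b_i\mapsto b_i'$ is an automorphism of $\mathfrak g_K$ with $\Phi\nabla_x=\nabla_x'\Phi$ and $\Phi\nabla_t=\nabla_t'\Phi$.*

*(b) If any automorphism of $\mathfrak g_K$ satisfies these two equations, then the germs differ by a gauge transformation and a constant automorphism of $\mathfrak g$.*

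*Proof.* (a) Since $\kappa$ is nondegenerate, $\mathbf v$ determines the structure constants and the matrices of $\nabla_x,\nabla_t$ in the basis $b_i$.

(b) The equations say that $\operatorname{ad}A'=\Phi(\operatorname{ad}A)\Phi^{-1}+(D_x\Phi)\Phi^{-1}$, and likewise for $B$. So $\Phi$ is a meromorphic gauge transformation with values in $\operatorname{Aut}\mathfrak g$. By (4),

$$d\Phi=(\operatorname{ad}\Gamma')\Phi-\Phi\operatorname{ad}\Gamma.$$

This linear system has analytic coefficients on a ball about $p$. Integrating it along segments from a regular point of $\Phi$ shows that $\Phi$ is analytic and invertible on the ball. Near $p$ we can therefore write $\Phi=\Phi(p)\exp(\operatorname{ad}y)$, with $y$ analytic and $\mathfrak g$-valued. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1(a).** By Lemma 6 the ZCR is full, and so is its component in each simple factor. We may therefore assume that $\mathfrak g$ is simple.

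By Propositions 4 and 5, the entries of $\mathbf v$ are algebraic over $K$. Differentiating their minimal polynomials with respect to $\lambda$ shows that they are independent of $\lambda$.

Work near any point $(p,\lambda_0)$ at which the $b_i$ form a basis. By Lemma 7(a), the map $\Phi_\lambda:b_i(\lambda)\mapsto b_i(\lambda_0)$ is an automorphism carrying the ZCR at $\lambda$ to the ZCR at $\lambda_0$. It is analytic in all variables, and $\Phi_{\lambda_0}$ is the identity. Hence $\Phi_\lambda=\exp(\operatorname{ad}y)$ with $y$ analytic. The gauge transformation $\exp y$ removes $\lambda$. ∎

**Proof of Theorem 1(b).** Apply Lemma 6 inside any given open set. Regard $\mathfrak h_\lambda$ as a Lie algebra over the field $\mathcal M$ of meromorphic functions on a small disc of parameter values.

Over the algebraic closure $\overline{\mathcal M}$, it has a Levi subalgebra isomorphic to $\mathfrak s\otimes\overline{\mathcal M}$, where $\mathfrak s$ is complex semisimple or zero. On each composition factor of $\overline{\mathcal M}^d$, the radical acts by scalars, by Lie's theorem. The Levi subalgebra acts there by a representation $\rho_i$ defined over $\mathbb C$.

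All these data are defined over a finite extension of $\mathcal M$. On a smaller disc they are therefore analytic in $\lambda$. After conjugation by a matrix depending only on $\lambda$, each $v\in\mathfrak h_\lambda$ is block upper triangular with diagonal blocks

$$\rho_i(\pi_\lambda v)+\varphi_{i,\lambda}(v)I.$$

Here $\pi_\lambda:\mathfrak h_\lambda\to\mathfrak s$ is a surjective homomorphism and the $\varphi_{i,\lambda}$ are characters.

The ZCR $(\pi_\lambda A,\pi_\lambda B)$ has characteristic elements $\pi_\lambda\chi_a$, so it is full. By the proof of (a), some $\exp y$ with $y$ valued in $\mathfrak s$ removes its parameter. The block diagonal transformation $\bigoplus_i\exp\rho_i(y)$ gives the required form. Taking traces of the diagonal blocks of (2) gives $D_ta_i=D_xb_i$. ∎

**Proof of Theorem 2.** Again we may assume that $\mathfrak g$ is simple. By Lemma 7, a pattern and an invariant vector account for at most $|\operatorname{Out}\mathfrak g|$ gauge classes.

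Suppose that no bound exists. Then there is one pattern with the following property. For every $s$, some nonresonant system, with germ field $K_s$, has full ZCRs $\mathcal Z_{s,1},\dots,\mathcal Z_{s,s}$ with that pattern and with distinct invariant vectors.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and form the differential field $K=\prod_sK_s/\mathcal U$. The map (8) remains invertible over $K$. For each $j$, the sequence $(\mathcal Z_{s,j})_{s\ge j}$ defines data $\mathcal Z_j=(A,B,\chi)$ over $K$. These data satisfy (2), (6) and the identities of Proposition 4. By universality, the coefficients of these identities do not depend on $j$. The pattern still gives a basis, and the invariant vectors $\mathbf v_j$ are distinct.

Now let $E=K^{\mathbb N}/\mathcal U$, with $K$ embedded diagonally. The sequence $(\mathcal Z_j)_j$ defines data over $E$ satisfying the same identities, with coefficients in $K$. Proposition 5 applies. Thus each entry of $(\mathbf v_j)_j$ is a root of a nonzero polynomial over $K$.

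It follows that $\mathbf v_j$ takes only finitely many values as $j$ ranges over some set in $\mathcal U$. That set is infinite, a contradiction. ∎

## 7. Proof of Theorem 3

Here $m=1$, and we may take $E=K$. Put $N=\dim\mathfrak g$. Since $\operatorname{rank}\mathfrak g\le N/3$, we may assume $N>9n$. Write $e_j=\nabla_x^j\chi$. By Lemma 6, $e_0,\dots,e_{N-1}$ is a basis of $\mathfrak g_K$. We show that $e_0$ has a small centralizer.

**The leading part of the bracket.** Let $h$ be the least integer such that $[L_i,L_j]\subset L_{i+j+h}$ for all $i,j$. It exists because $\mathfrak g$ is nonabelian, and $h\le n+1$ by (9).

For $i+j\le N-1-h$, let $c_{ij}$ be the coefficient of $e_{i+j+h}$ in $[e_i,e_j]$. Put $c_{ij}=0$ when $i+j+h<0$. By minimality of $h$, not all $c_{ij}$ vanish. Since $\nabla_x$ and $\nabla_t$ are derivations, (7) gives

$$c_{ij}=c_{i+1,j}+c_{i,j+1},\qquad c_{ij}=c_{i+n,j}+c_{i,j+n}$$

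whenever the terms are defined.

The first relation says that $c_{ij}=\varphi(s^i(1-s)^j)$ for a linear functional $\varphi$ on polynomials of degree at most $N-1-h$. The second says that $\varphi$ kills the multiples of

$$\Delta(s)=s^n+(1-s)^n-1.$$

This polynomial has degree $n$. Hence $c_{i0}\ne0$ for some $i<n$, and so $h\ge1-n$.

No root of $\Delta$ satisfies $|s|=|1-s|=1$, because $\Delta(e^{\pm i\pi/3})=2\cos(n\pi/3)-1\ne0$ for even $n$. A multiple root would satisfy $s^{n-1}=(1-s)^{n-1}=1$, so all roots are simple. Therefore

$$c_{ij}=\sum_{\Delta(r)=0}\gamma_r\,r^i(1-r)^j$$

with unique $\gamma_r\in K$, not all zero. Skew symmetry gives $\gamma_{1-r}=-\gamma_r$.

**Only the roots $0$ and $1$ occur.** Let $\Sigma=\{r\ne0,1:\gamma_r\ne0\}$. This set is stable under $r\mapsto1-r$ and has at most $n-2$ elements. Suppose that it is nonempty.

Let $i,j,k\ge n/2$ and $i+j+k\le7n-2$. Then $i+j+h\ge1$ and $i+j+k+2h\le N-1$. The leading part of the Jacobi identity reads

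$$c_{ij}c_{i+j+h,k}+c_{jk}c_{j+k+h,i}+c_{ki}c_{k+i+h,j}=0.$$

All indices here are positive, so the roots $0,1$ do not contribute. Consequently, every polynomial $\Pi(X,Y,Z)$ of degree at most $7n-2$ that is divisible by $(XYZ)^{n/2}$ satisfies

$$\sum_{r,q\in\Sigma}\gamma_r\gamma_q\,q^h\Big(\Pi(rq,(1-r)q,1-q)+\Pi(1-q,rq,(1-r)q)+\Pi((1-r)q,1-q,rq)\Big)=0. \tag{16}$$

Suppose first that $\Sigma$ has an element of modulus greater than $1$. Choose $\sigma\in\Sigma$ with $|\sigma|$ maximal and, subject to that, $|1-\sigma|$ maximal. The point

$$p_0=(\sigma^2,\ (1-\sigma)\sigma,\ 1-\sigma)$$

occurs exactly once among the three families of points in (16):

- In the first family it occurs only for $r=q=\sigma$.
- It is not in the second family, since $\sigma^2\notin\Sigma$.
- In the third family we would have $(1-r)q=\sigma^2$, which forces $|q|=|\sigma|$. We would also have $|1-q|=|\sigma||1-\sigma|>|1-\sigma|$, contrary to the choice of $\sigma$.

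Otherwise $\Sigma$ has an element of modulus less than $1$. The same argument then works with minima in place of maxima.

We now isolate $p_0$. The polynomial $\prod_{s\in\Sigma}(X-s)$ vanishes on the second family but not at $p_0$. The first family lies on the planes $Z=s$, $s\in\Sigma$, with at most $n-2$ points on each. Multiply the forms $Z-s$ that do not vanish at $p_0$ by one affine form for each remaining point other than $p_0$. This gives a polynomial of degree at most $2(n-2)$ that is nonzero at $p_0$ and vanishes on the rest of the family. Treat the third family in the same way, using the planes $Y=s$.

The product of these three polynomials with $(XYZ)^{n/2}$ has degree at most $5(n-2)+3n/2\le7n-2$. For this $\Pi$, (16) reduces to $\gamma_\sigma^2\sigma^h\Pi(p_0)=0$, a contradiction. So $\Sigma$ is empty.

**The rank bound.** We now have $c_{0j}=\gamma_0\ne0$ for $1\le j\le N-1-h$. The corresponding elements $[e_0,e_j]$ have distinct leading terms, so they are linearly independent. Every centralizer in a semisimple Lie algebra has dimension at least the rank. Therefore

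$$\operatorname{rank}\mathfrak g\le\dim\ker\operatorname{ad}e_0\le h+1\le n+2\le3n.$$

**Several ZCRs.** For the second assertion, take the direct sum of the given ZCRs. Its space $L$ is a Lie algebra over $K$ by (9), and it projects onto each $\mathfrak g_i\otimes K$.

If two projections had the same kernel, they would induce an isomorphism $\mathfrak g_i\otimes K\to\mathfrak g_j\otimes K$ commuting with $\nabla_x$ and $\nabla_t$. Then $\mathfrak g_i\cong\mathfrak g_j$, and the two ZCRs would be isomorphic by Lemma 7(b).

So the kernels are distinct maximal ideals with simple quotients. By the Chinese remainder theorem, $L=\bigoplus_i\mathfrak g_i\otimes K$. The direct sum is full, and the first assertion applies to it. ∎

## 8. Sharpness

Let $\mathsf e,\mathsf h,\mathsf f$ be the standard basis of $\mathfrak{sl}_2$. Formulas (3) and (4), and the fact that a full ZCR is irreducible, hold for every evolution system.

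**The condition on the leading term is exact.** Let $n\ge2$ and let $\Lambda$ be a constant matrix. Some system $u_t=\Lambda u_n+f(u_0,\dots,u_{n-1})$ has an irreducible semisimple ZCR with a nonremovable parameter *if and only if* $n$ is odd or $\nu_i+\nu_j=0$ for some $i,j$.

Necessity is Theorem 1. For sufficiency, use left eigenvectors of $\Lambda$ to define linear coordinates.

- If $n$ is odd or $\Lambda$ is singular, one coordinate $q$ can be made to evolve by a multiple of the KdV flow of order $n$, or by $q_t=0$. There is a ZCR with $A=\mathsf e+(q+\lambda)\mathsf f$. It is full, and $\operatorname{tr}\big((\nabla_x^2\chi)^2\big)=-8(q+\lambda)$.
- If $n$ is even and $\pm\nu\ne0$ are eigenvalues, two coordinates $q,r$ can be made to evolve by a multiple of the AKNS flow of order $n$ [AKNS]. There is a ZCR with $A=\lambda\mathsf h+q\mathsf e+r\mathsf f$. It is full, and $\operatorname{tr}(\chi_r\nabla_x\chi_q)=-2\lambda$.

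In both cases a gauge invariant depends on $\lambda$.

**The parameter can survive outside the semisimple part.** The heat equation has the conserved densities $e^{\lambda x-\lambda^2t}u$, so the scalar terms in Theorem 1(b) are necessary. Sakovich's ZCR with an essential parameter for the nonresonant Bakirov system [S2] is block triangular after reordering the basis, in agreement with the theorem.

**Linear growth in Theorem 3 is optimal.** Choose distinct numbers $\lambda_1,\dots,\lambda_r$, and put $A=\bigoplus_i(\mathsf e+(u+\lambda_i)\mathsf f)$, with values in $\mathfrak{sl}_2^{\,r}$. By counting dimensions, there is a relation $\sum_{j=0}^{l}q_j\nabla_x^j\chi=0$ with $l\le3r$ and $q_l\ne0$. The $q_j$ can be taken to be polynomials in $u_0,\dots,u_{3r-2}$. The equation

$$u_t=\sum_{j=0}^{l}(-D_x)^j(q_j\,u_{6r-l})$$

has order exactly $n=6r$. Integration by parts shows that $D_tA=\chi u_t$ has the form $\nabla_xB$, which is (2). The $r$ components of $(A,B)$ are irreducible, and the invariants $-8(u+\lambda_i)$ distinguish them. This equation therefore has at least $n/6$ nonisomorphic irreducible $\mathfrak{sl}_2$-valued ZCRs.

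I do not know the best constant in Theorem 3, or whether for systems the rank of $\mathfrak g$ is bounded in terms of $m$ and $n$.
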